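\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathrm{HS}}
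\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdf}{\stackrel{\mathrm{def}}{=}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{F}_p)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator*{\osc}{osc}

\title{The optimal rate of Quantum Unique Ergodicity\\ for Cayley graphs of quasirandom groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group whose non-trivial irreducible representations have dimension at least $D$, and fix $M\geq2$ test functions on $G$ of mean square one. We prove that every Cayley graph of $G$ has a real orthonormal eigenbasis whose quantum probability measures integrate all of the test functions with error $O(\min\{1,\sqrt{\log M/D}\})$.

This improves a theorem of Magee, Thomas, and Zhao, and requires no relation between $M$, $D$ and $|G|$. We also prove that the bound is optimal up to an absolute constant, for every $M\geq 2$ and every $D$.
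\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

Quantum unique ergodicity (QUE) is the assertion that every eigenfunction in a basis, with no exceptions, spreads its mass evenly over the underlying space. On a finite graph this is measured with test functions, and one would like to know how small the error can be made and how many test functions can be treated at once. In this paper we determine the exact trade-off, up to a constant factor, for Cayley graphs of quasirandom groups.

All $\ell^2$ norms below refer to the counting measure. A unit vector $\varphi\in\ell^2(X)$ on a finite set $X$ has a \emph{quantum probability measure} $\mu_\varphi$, given by
\[
\mu_\varphi[f]\eqdf\sum_{x\in X}f(x)|\varphi(x)|^2,\qquad \mu_\varphi[A]\eqdf\mu_\varphi[\mathbf 1_A].
\]
For a non-trivial finite group $G$, let $\hat G$ be its set of irreducible complex representations up to equivalence, and let $\D(G)$ be the least dimension of a non-trivial one. Following Gowers \cite{Go08}, $G$ is \emph{$D$-quasirandom} if $\D(G)\geq D$. An \emph{eigenbasis} of a graph means an orthonormal basis of eigenfunctions of its adjacency operator. The letters $C,c$ denote positive absolute constants, which may change from line to line.

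Magee, Thomas, and Zhao \cite[Thm.~1.1]{MTZ} proved that, given $f_1,\ldots,f_M:G\to\R$, every Cayley graph of $G$ has a real eigenbasis $\cB$ with
\begin{equation}\label{eq:que}
\left|\mu_\varphi[f_j]-\frac{\sum_{g\in G}f_j(g)}{|G|}\right|\leq t\,\frac{\|f_j\|_{\ell^2}}{\sqrt{|G|}}\qquad(\varphi\in\cB,\ 1\leq j\leq M),
\end{equation}
provided that
\begin{equation}\label{eq:mtz}
2M\sum_{\pi\in\hat G-\mathrm{triv}}(\dim\pi)^2\left(6e^{-t\sqrt{\dim\pi}/64}+2e^{-\dim\pi/12}\right)<1.
\end{equation}
With $D=\D(G)$, this condition forces $t>64\log(12MD^2)/\sqrt D$ and $M<e^{D/12}$. It fails for all $t$ and $M$ when $G$ has many representations of dimension $D$, as a high direct power of any group does. Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $G$ be a non-trivial finite group, let $S\subseteq G$ be symmetric, and let $f_1,f_2,\ldots:G\to\R$ be a finite or infinite sequence of functions. Then $\Cay(G,S)$ has a real eigenbasis $\cB$ such that for all $\varphi\in\cB$ and all $j$,
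\[
\left|\mu_\varphi[f_j]-\frac{\sum_{g\in G}f_j(g)}{|G|}\right|\leq C\min\left\{1,\sqrt{\frac{\log(j+1)}{\D(G)}}\right\}\frac{\|f_j\|_{\ell^2}}{\sqrt{|G|}}.
\]
\end{thm}

Thus \eqref{eq:que} holds with $t\to0$ along \emph{any} sequence of groups with $\D(G)\to\infty$, for as many as $e^{o(\D(G))}$ functions. For $M$ subsets $A_j\subseteq G$, the mass $\mu_\varphi[A_j]$ is asymptotic to the density $|A_j|/|G|$ as soon as that density is much larger than $\log(M+1)/\D(G)$. The next theorem shows that equidistribution can fail at exactly this scale.

\begin{thm}\label{thm:lower}
There are connected Cayley graphs of the following groups:
\begin{enumerate}
\item[(i)] $G=\PSL$, for every large prime $p\equiv1\pmod3$;
\item[(ii)] $G=\Alt(5)\wr\Alt(n)$, for every large $n$,
\end{enumerate}
with the following property. For every $M\geq12$ there is a family of at most $M$ subsets of $G$, all of the same density $\alpha\geq c\min\{1,\log M/\D(G)\}$, such that every real eigenbasis contains a $\varphi$ with
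\[
|\mu_\varphi[A]-\alpha|\geq c\alpha
\]
for some $A$ in the family. In case (ii) the graphs are expanders of bounded degree, and the conclusion also holds for complex eigenbases.
\end{thm}

For integers $M,D\geq1$, let $t(M,D)$ be the infimum of those $t$ for which a real eigenbasis satisfying \eqref{eq:que} exists for every Cayley graph of every $D$-quasirandom group and every choice of $M$ functions.

\begin{cor}\label{cor:optimal}
For all $M\geq2$ and $D\geq1$,
\[
c\min\left\{1,\sqrt{\frac{\log M}{D}}\right\}\leq t(M,D)\leq C\min\left\{1,\sqrt{\frac{\log M}{D}}\right\}.
\]
\end{cor}

\begin{rem}
In the remaining case one has $t(1,D)=0$, because a real symmetric matrix has constant diagonal in a suitable orthonormal basis. Corollary \ref{cor:optimal} concerns the worst case, and particular groups or generating sets may admit better rates. The graphs in Theorem \ref{thm:lower}(i) have unbounded degree.
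\end{rem}

\begin{example}
For $G=\Alt(n)$ and $n\geq6$ we have $\D(G)=n-1$. In \cite[Prop.~1.7]{MTZ}, $o(n)$ functions are treated with $t=O(\log n/\sqrt n)$. Theorem \ref{thm:main} gives $t=O(1/\sqrt n)$ for boundedly many functions and $t=O(\sqrt{\log n/n})$ for polynomially many.
\end{example}

The bound in Theorem \ref{thm:main} depends on the index $j$ and not on the length of the sequence. As a result, the number of test functions can be replaced by a geometric quantity. For a non-empty bounded family $\cF$ of real functions on $G$, define its Gaussian width by
\[
w(\cF)\eqdf\E\sup_{f\in\cF}\frac1{\sqrt{|G|}}\Big|\sum_{g\in G}\xi_gf(g)\Big|,
\]
where the $\xi_g$ are independent standard normal variables.

\begin{cor}\label{cor:width}
For any such $\cF$, every Cayley graph of $G$ has a real eigenbasis $\cB$ with
\[
\max_{\varphi\in\cB}\ \sup_{f\in\cF}\left|\mu_\varphi[f]-\frac{\sum_{g\in G}f(g)}{|G|}\right|\leq C\frac{w(\cF)}{\sqrt{\D(G)}}.
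\]
For the indicator functions of a set system of VC dimension $v\geq1$, the right hand side is at most $C\sqrt{v/\D(G)}$.
\end{cor}

One can also choose the basis at random without knowing the test functions. The following replaces the exponential tails of \cite[Thm.~1.8]{MTZ} by Gaussian ones, for a different random model.

\begin{thm}\label{thm:random}
Every Cayley graph of $G$ has a random real eigenbasis, whose law depends only on the graph, such that for all $f_1,\ldots,f_M:G\to\R$ and $t>0$, the estimate \eqref{eq:que} holds with probability at least
\[
1-CM\sum_{\pi\in\hat G-\mathrm{triv}}(\dim\pi)^2e^{-ct^2\dim\pi}.
\]
\end{thm}

Theorems \ref{thm:main} and \ref{thm:random} come from a statement about arbitrary spaces of functions. If $E$ is a $d$-dimensional space of real functions on a finite set $X$, let $\mu_E$ be the average of $\mu_\varphi$ over an orthonormal basis of $E$. This probability measure does not depend on the basis.

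\begin{thm}\label{thm:subspace}
Let $E$ be as above, with $d\geq1$.
\begin{enumerate}
\item[(a)] For any $f_1,f_2,\ldots:X\to\R$ there is an orthonormal basis $\varphi_1,\ldots,\varphi_d$ of $E$ such that for all $j$ and $k$,
\[
|\mu_{\varphi_k}[f_j]-\mu_E[f_j]|\leq C\min\big\{1,\sqrt{\log(j+1)/d}\big\}\|f_j\|_{L^2(\mu_E)}.
\]
\item[(b)] There is a random orthonormal basis $\varphi_1,\ldots,\varphi_d$ of $E$ such that for all $f:X\to\R$, all $k$ and all $t>0$,
\[
\PP\left(|\mu_{\varphi_k}[f]-\mu_E[f]|>t\|f\|_{L^2(\mu_E)}\right)\leq Ce^{-ct^2d}.
\]
\end{enumerate}
\end{thm}

If $E$ is an eigenspace of a vertex-transitive graph then $\mu_E$ is uniform. Theorem \ref{thm:main} therefore extends to such graphs, with $\D(G)$ replaced by the multiplicity of the eigenvalue of $\varphi$.

We now compare these results with earlier work. Quantum ergodicity for large regular graphs, which concerns most members of an eigenbasis, begins with Anantharaman and Le Masson \cite{AL15}. For random regular graphs of large fixed degree on $N$ vertices, Bauerschmidt, Huang, and Yau \cite{BHY19} proved the analogue of \eqref{eq:que} in the bulk of the spectrum with $t=N^{-1/2}(\log N)^{O(1)}$. The gap between this rate and the one for Cayley graphs is pointed out in \cite{MTZ}. By Theorem \ref{thm:lower} it cannot be closed in general.

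Haar random eigenbases of Cayley graphs were used by Sah, Sawhney, and Zhao \cite{SSZ22} for $\ell^\infty$ bounds, in \cite{MTZ} for QUE, and by Naor, Sah, Sawhney, and Zhao \cite{NSSZ23} for a quantum ergodicity theorem that covers all test functions but averages over the basis. The closest later result to ours is due to Burq and Letrouit, who also observed that only the multiplicities and the diagonal of the spectral projectors are needed.

\begin{thm}[{Burq--Letrouit \cite[Thm.~1.3]{BuLe26}}]
Consider a connected vertex-transitive graph whose non-trivial eigenvalues have multiplicities $m_1,m_2,\ldots$. A Haar random eigenbasis satisfies the analogue of \eqref{eq:que} with probability at least $1-M\sum_km_k(3e^{-t\sqrt{m_k}/8}+e^{-m_k/12})$.
\end{thm}

In an eigenspace of dimension $d$ this again requires $t\geq c\log(Md)/\sqrt d$. Zakharov \cite{Za23} proved that any subset of a sphere with measure above an absolute constant $c_0<1$ contains an orthonormal basis. Together with the Hanson--Wright inequality, his theorem would give $t=C\log(M+1)/\sqrt d$. To reach the square root of the logarithm one has to use vectors that are atypical for Haar measure. Indeed, if $E$ consists of all functions on $d$ points and the $f_j$ are the $d$ point indicators, then a Haar random unit vector has $\max_x\varphi(x)^2\sim2\log d/d$, which corresponds to $t\sim2\log d/\sqrt d$.

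Our random bases are drawn instead from a Gibbs measure on the orthogonal group that penalizes the $L^4$ norms of the basis vectors. Symmetry under permutations of the basis keeps the mean of $\mu_\varphi$ exactly equal to $\mu_E$, and uniform convexity of the penalty makes the tails Gaussian. A correction on a subspace of small dimension then removes the cost of the union bound over the basis.

In the negative direction, \cite{NSSZ23} contains Cayley graphs with no quantum ergodic eigenbasis, and Harrison, Lei, and Pruss \cite{HLP26} show that QUE fails for the real eigenbases of circulant graphs with fixed generators. The groups in these works are not quasirandom. Like the examples in \cite{NSSZ23}, ours are built from a fixed small graph with an eigenspace that contains no flat function.

\subsection{Random bases on manifolds, and concentration of measure}

The QUE conjecture for negatively curved manifolds is due to Rudnick and Sarnak \cite{RS94}. The use of random bases in large eigenspaces goes back to Zelditch \cite{Ze92} and VanderKam \cite{Va97} on the sphere, and Han \cite{Ha17} studied such bases at small scales. These works use Haar measure.

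Several tools in our proof are borrowed. Deducing concentration from the Pr\'ekopa--Leindler inequality is an idea of Maurey \cite{Ma91}, developed for uniformly convex potentials by Bobkov and Ledoux \cite{BoLe00}. We use the Riemannian form of the inequality, due to Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS06}. The passage from Lipschitz functions to quadratic forms in Lemma \ref{lem:basic}(iii) follows Adamczak \cite{Ad15}.

\subsection{Outline of the paper}

After the background material of \S\ref{sec:background}, we define the Gibbs measure in \S\ref{sec:construction}. The error term is rewritten as a quadratic form in \S\ref{sec:deterministic}, and \S\ref{sec:prob} contains the concentration estimates. In \S\ref{sec:correction} we modify a random basis so that all of its members obey the optimal bound. The graphs of Theorem \ref{thm:lower} are built in \S\ref{sec:examples}, and the results stated above are deduced in \S\ref{sec:proofs}.

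\section{Background}\label{sec:background}

\subsection{Cayley graphs}\label{sec:cayley}

The adjacency operator of $\Cay(G,S)$ is $\cA_Sf(g)=\sum_{s\in S}f(gs)$. It commutes with left translations. The space of real functions on $G$ is therefore an orthogonal sum of real irreducible left-invariant subspaces $E$, each contained in an eigenspace. By invariance, each $\mu_E$ is uniform. One of the summands consists of the constant functions. The complexification of any other summand is a sum of non-trivial irreducible representations, so it has dimension at least $\D(G)$. In total, each $\pi\in\hat G$ occurs $\dim\pi$ times.

\subsection{The orthogonal group}

We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|_\op$, $\|\cdot\|_\HS$, $\|\cdot\|_{\tr}$ for the operator, Hilbert--Schmidt and trace norms. For $d\geq4$ let
\[
\cM\eqdf\sqrt d\cdot SO(d)\subset\R^{d\times d}.
\]
The columns $u_1,\ldots,u_d$ of $U\in\cM$ are orthogonal and have length $\sqrt d$. Give $\cM$ the Riemannian metric induced by $\|\cdot\|_\HS$, with distance $\rho(U,U')\geq\|U-U'\|_\HS$. Its geodesics are the curves $s\mapsto Ue^{s\Xi}$ with $\Xi$ antisymmetric. Since $SO(d)$ has Ricci curvature $(d-2)/4$ (see \cite[Ch.~5]{Me19}), $\cM$ has Ricci curvature $(d-2)/(4d)\geq1/8$. The Pr\'ekopa--Leindler inequality of \cite{CMS06} then takes the following form.

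\begin{thm}[{\cite[Thm.~1.4]{CMS06}}]\label{thm:PL}
Let $F_0,F_1,F_2\geq0$ be Borel functions on $\cM$ such that
\[
F_0(U_0)\geq e^{-\rho(U,U')^2/64}\sqrt{F_1(U)F_2(U')}
\]
whenever $U_0$ is the midpoint of a minimizing geodesic from $U$ to $U'$. Then $(\int F_0)^2\geq\int F_1\int F_2$, with integrals taken against Haar measure.
\end{thm}

\subsection{Nets and random signs}\label{sec:nets}

We use two standard facts. First, a symmetric convex body in $\R^n$ contains a set of at most $5^n$ points on which every seminorm attains at least half of its maximum over the body. (Take a $\frac12$-net in the norm defined by the body.) Second, for vectors $z_k$ in a Euclidean space and independent uniform signs $\varepsilon_k$,
\begin{equation}\label{eq:kahane}
\PP\Big(\Big|\sum_k\varepsilon_kz_k\Big|>t\Big(\sum_k|z_k|^2\Big)^{1/2}\Big)\leq Ce^{-ct^2}\qquad(t>0);
\end{equation}
see \cite[Ch.~4]{LT91}.

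\section{Random basis construction}\label{sec:construction}

\subsection{Frames}

By a \emph{frame} in $\R^d$ we mean a finite set $X$, a measure $m$ on $X$, and vectors $v_x\in\R^d$ for $x\in X$, such that
\[
m(X)\leq2d,\qquad|v_x|\leq1,\qquad\int v_xv_x^T\dd m(x)=I.
\]
For $y\in\R^d$ put $\hat y(x)\eqdf\langle y,v_x\rangle$. We write $\|\cdot\|_p$ for the norm of $L^p(m)$, and abbreviate $\|\hat y\|_4$ to $\|y\|_4$. Since $\|\hat y\|_2=|y|$ and $|\hat y(x)|\leq|y|$, we have $\|y\|_4\leq|y|$.

\subsection{The Gibbs measure}

Let $d\geq4$. The data of the model are a frame in $\R^d$, numbers $0<\beta\leq1/8$ and $a\geq1$, an integer $J\geq0$, and symmetric matrices $B_1,\ldots,B_J$ with
\begin{equation}\label{eq:Bsmall}
\|B_j\|_\op\leq\frac1{128J^2}.
\end{equation}
For any real $d\times d$ matrix $U$ with columns $u_k$, define
\[
V_0(U)\eqdf\beta\sum_{k=1}^d\|u_k\|_4^4,\qquad
V(U)\eqdf\inf_{U'\in\R^{d\times d}}\Big\{V_0(U')+\frac{\sqrt d}{32}\|U-U'\|_{\tr}\Big\}.
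\]
The function $V$ is convex, satisfies $0\leq V\leq V_0$, and is $\frac{\sqrt d}{32}$-Lipschitz for the trace norm. The Lipschitz property is what will allow us to use convexity along the geodesics of $\cM$. By convexity of $V_0$ and duality between the trace and operator norms,
\begin{equation}\label{eq:Omega}
V=V_0\quad\text{on}\quad\Omega\eqdf\Big\{U\in\cM:\|\nabla V_0(U)\|_\op\leq\frac{\sqrt d}{32}\Big\},
\end{equation}
where $\nabla$ is the gradient in $\R^{d\times d}$. We also define
\[
Y_{jk}(U)\eqdf\langle B_ju_k,u_k\rangle-\tr B_j,\qquad
\Psi(U)\eqdf J\sum_{j=1}^J\sum_{k=1}^d\big(|Y_{jk}(U)|-a\big)_+.
\]
This second penalty is needed only in \S\ref{sec:correction}. Our random model is the probability measure $\PP$ on $\cM$ whose density with respect to Haar measure is proportional to $e^{-\Phi}$, where $\Phi\eqdf V+\Psi$. \emph{Constants $C,c$ never depend on the data of the model.}

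\section{Deterministic error term}\label{sec:deterministic}

Given a frame and $f:X\to\R$, define the symmetric matrix
\[
T_f\eqdf\int f(x)v_xv_x^T\dd m(x),\qquad\text{so that}\qquad\langle T_fy,z\rangle=\int f\hat y\hat z\dd m.
\]

A space $E$ as in Theorem \ref{thm:subspace} gives a frame in $E\cong\R^d$. Discard the points of $X$ at which all of $E$ vanishes, let $\Pi$ be the orthogonal projection onto $E$, and put $m(x)=|\Pi\delta_x|^2$ and $v_x=\Pi\delta_x/|\Pi\delta_x|$. Then $m=d\cdot\mu_E$, so $m(X)=d$. If $\varphi\in E$ is a unit vector and $u=\sqrt d\,\varphi$, then
\begin{equation}\label{eq:dictionary}
\mu_\varphi[f]-\mu_E[f]=\frac1d\big(\langle T_fu,u\rangle-\tr T_f\big),\qquad\|f\|_2=\sqrt d\,\|f\|_{L^2(\mu_E)}.
\end{equation}

The first estimate in the next lemma corresponds to \cite[Lemma 6.1]{MTZ}. Our improvement comes from using the second one as well.

\begin{lem}\label{lem:det}
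Let $A=T_f$ with $\|f\|_2\leq1$. For all $y,z\in\R^d$,
\begin{equation}\label{eq:holder}
\|A\|_\HS\leq1,\qquad|\langle Ay,z\rangle|\leq\|y\|_4\|z\|_4,\qquad|Ay|\leq\|y\|_4.
\end{equation}
If $y=y'+y''$ with $|Ay'|\leq3$, $|y''|\leq t$ and $\|y''\|_4^2\leq t$, then
\begin{equation}\label{eq:perturb}
|\langle Ay,y\rangle-\langle Ay',y'\rangle|\leq7t,\qquad|Ay|\leq3+t.
\end{equation}
\end{lem}

\begin{proof}
Using $2f(x)f(x')\leq f(x)^2+f(x')^2$, we get
\[
\|A\|_\HS^2=\iint f(x)f(x')\langle v_x,v_{x'}\rangle^2\dd m(x)\dd m(x')\leq\int f(x)^2|v_x|^2\dd m(x)\leq1.
\]
The second bound is H\"older's inequality, and the third follows from it because $\|z\|_4\leq|z|$. Finally,
\[
\langle Ay,y\rangle-\langle Ay',y'\rangle=2\langle Ay',y''\rangle+\langle Ay'',y''\rangle
\]
has absolute value at most $6t+t$, and $|Ay''|\leq|y''|\leq t$.
\end{proof}

\section{Probabilistic ingredients}\label{sec:prob}

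\subsection{Concentration for the Gibbs measure}

\begin{lem}\label{lem:twosets}
Let $\cE,\cE'\subseteq\cM$ be Borel sets, let $t\geq0$, and let $1\leq k\leq d$.
\begin{enumerate}
\item[(i)] If $\|U-U'\|_\HS\geq t$ for all $U\in\cE$ and $U'\in\cE'$, then $\PP(\cE)\PP(\cE')\leq e^{-t^2/64}$.
\item[(ii)] If $\cE,\cE'\subseteq\Omega$ and $|u_k-u_k'|^2+\|u_k-u_k'\|_4^4\geq t^2$ for all $U\in\cE$ and $U'\in\cE'$, then $\PP(\cE)\PP(\cE')\leq e^{-\beta t^2/8}$.
\item[(iii)] For $1\leq j\leq J$ we have $\PP(|Y_{jk}|\leq a-1)\,\PP(|Y_{jk}|\geq a+1)\leq e^{-J}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U_s=U_0e^{s\Xi}$, $-1\leq s\leq1$, be a minimizing geodesic from $U$ to $U'$. Its length $\rho$ satisfies $\rho^2=4d\|\Xi\|_\HS^2$. For a function $\phi$ on $\cM$ write
\[
\Delta\phi\eqdf\tfrac12\phi(U)+\tfrac12\phi(U')-\phi(U_0).
\]
Suppose that $\Delta\Phi+\rho^2/64\geq\sigma$ for all such geodesics from $\cE$ to $\cE'$. Theorem \ref{thm:PL}, with $F_0=e^{-\sigma-\Phi}$, $F_1=\mathbf 1_\cE e^{-\Phi}$ and $F_2=\mathbf 1_{\cE'}e^{-\Phi}$, then gives $\PP(\cE)\PP(\cE')\leq e^{-2\sigma}$. So we need lower bounds for $\Delta V$ and $\Delta\Psi$.

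Let $\bar U=\frac12(U+U')=U_0\cosh\Xi$. The eigenvalues of $\Xi$ are imaginary and $1-\cos\theta\leq\theta^2/2$, so
\[
\|U_0-\bar U\|_{\tr}\leq\frac{\sqrt d}2\|\Xi\|_\HS^2=\frac{\rho^2}{8\sqrt d}.
\]
Hence $V(U_0)\leq V(\bar U)+\rho^2/256$, and convexity gives
\begin{equation}\label{eq:DV}
\Delta V\geq-\rho^2/256.
\end{equation}
If $U,U'\in\Omega$, we can use \eqref{eq:Omega}, the bound $V(\bar U)\leq V_0(\bar U)$, and the elementary inequality $\frac12(s^4+s'^4)-(\frac{s+s'}2)^4\geq\frac1{16}(s-s')^4$ to get
\begin{equation}\label{eq:DV2}
\Delta V\geq-\frac{\rho^2}{256}+\frac\beta{16}\|u_k-u_k'\|_4^4.
\end{equation}

Next fix $j$ and let $N_s=U_s^TB_jU_s$. Its second derivative is $\Xi^2N_s-2\Xi N_s\Xi+N_s\Xi^2$, which has trace norm at most $4d\|B_j\|_\op\|\Xi\|_\HS^2=\|B_j\|_\op\rho^2$. The trace norm dominates the sum of the absolute values of the diagonal entries. Taylor's formula and \eqref{eq:Bsmall} therefore give $\sum_{l=1}^d|\Delta Y_{jl}|\leq\rho^2/(256J^2)$. The function $\psi(s)=(|s|-a)_+$ is $1$-Lipschitz, so with $Y_{jl}=Y_{jl}(U)$ and $Y_{jl}'=Y_{jl}(U')$,
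\begin{equation}\label{eq:DPsi}
\Delta\Psi\geq-\frac{\rho^2}{256}+J\sum_{j,l}\left[\frac{\psi(Y_{jl})+\psi(Y_{jl}')}2-\psi\Big(\frac{Y_{jl}+Y_{jl}'}2\Big)\right].
\end{equation}
Every bracket is non-negative because $\psi$ is convex. If $|Y_{jk}|\leq a-1$ and $|Y_{jk}'|\geq a+1$, then the bracket with indices $j,k$ is at least $\frac12$.

By \eqref{eq:DV}, \eqref{eq:DV2} and \eqref{eq:DPsi}, we may take $\sigma=t^2/128$ in (i), $\sigma=\beta t^2/16$ in (ii) (recall that $\beta\leq1/8$), and $\sigma=J/2$ in (iii).
\end{proof}

\begin{lem}\label{lem:basic}
The measure $\PP$ has the following properties.
\begin{enumerate}
\item[(i)] The columns $u_k$ have a common law, with $\E u_ku_k^T=I$. For $k\neq l$, the pairs $(u_k,u_l)$ and $(-u_k,u_l)$ have the same law.
\item[(ii)] If $\phi$ is $1$-Lipschitz for $\|\cdot\|_\HS$, then $\PP(|\phi-\E\phi|\geq t)\leq Ce^{-ct^2}$ for all $t\geq0$.
\item[(iii)] There is an absolute constant $K\geq1$ such that for every symmetric matrix $A$,
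\[
\E\big(\langle Au_k,u_k\rangle-\tr A\big)^2\leq K^2\|A\|_\HS^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Phi$ is invariant under right multiplication by signed permutation matrices of determinant one. Together with $\sum_ku_ku_k^T=dI$, this gives (i). Lemma \ref{lem:twosets}(i) gives Gaussian concentration of $\phi$ about a median, and (ii) follows.

For (iii), let $\|A\|_\HS=1$, put $q(u)=\langle Au,u\rangle$, and let $q_0$ be a median of $q(u_k)$. Since $\E|Au_k|^2=1$, each of the events
\[
\{q(u_k)\leq q_0,\ |Au_k|\leq2\},\qquad\{q(u_k)\geq q_0,\ |Au_k|\leq2\}
\]
has probability at least $\frac14$. If $|Ay|\leq2$ and $|u-y|\leq t$, then $|q(u)-q(y)|\leq4t+t^2$. Lemma \ref{lem:twosets}(i) now gives $\PP(|q(u_k)-q_0|>4t+t^2)\leq8e^{-t^2/64}$. So $q(u_k)$ has bounded variance, and its mean is $\tr A$ by (i).
\end{proof}

We keep this meaning of $K$ from now on. By (i) and (ii), every fixed moment of $\langle u_k,v\rangle$ is bounded uniformly over $|v|\leq1$.

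\subsection{A random matrix estimate}

Lemma \ref{lem:twosets}(ii) is useful only if $\Omega$ is large. To prove that it is, we bound the operator norm of $\nabla V_0$ without any logarithmic loss.

\begin{prop}\label{prop:Omega}
For every $0<\delta\leq\frac14$ there is $\beta(\delta)\in(0,\frac18]$ such that $\PP(\Omega)\geq1-\delta$ when $\beta=\beta(\delta)$, whatever the other data of the model.
\end{prop}

\begin{proof}
In this proof, $C_\delta$ denotes constants that depend only on $\delta$. For $\alpha,z\in\R^d$ we have $\langle\nabla V_0(U)\alpha,z\rangle=4\beta\int(\sum_k\alpha_k\hat u_k^3)\hat z\dd m$. Hence
\[
\|\nabla V_0(U)\|_\op\leq4\beta N,\qquad N\eqdf\sup_{|\alpha|\leq1}\Big\|\sum_k\alpha_k\hat u_k^3\Big\|_2.
\]
We will find an event $\cK$ with
\begin{equation}\label{eq:goal}
\PP(\cK)\geq1-\delta/2,\qquad\E[\mathbf 1_\cK N]\leq C_\delta\sqrt d.
\end{equation}
Since $C_\delta$ does not depend on $\beta$, the proposition then follows from Markov's inequality.

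\emph{The event $\cK$.} Let $R_U(x)=\frac1d\sum_k\hat u_k(x)^{14}$. For fixed $x$, the function $(dR_U(x))^{1/14}$ is $1$-Lipschitz in $U$ and has mean at most $Cd^{1/14}$. So for some absolute $C_1$ we have $\PP(R_U(x)>C_1)\leq Ce^{-cd^{1/7}}$. Also $R_U\leq d^7$ everywhere. Therefore
\[
\E\|T_{R_U}\|_\op\leq C_1+\E\int R_U\mathbf 1_{\{R_U>C_1\}}\dd m\leq C_1+Cd^8e^{-cd^{1/7}}\leq C.
\]
We take $\cK=\{U:\|T_{R_U}\|_\op\leq C_\delta\}$, with $C_\delta$ so large that $\PP(\cK)\geq1-\delta/2$.

\emph{Dyadic decomposition.} Let $b$ range over $1,2,4,\ldots$. Put $I_1=[0,1)$ and $I_b=[b/2,b)$ for $b\geq2$, and write
\[
s^3=\sum_b\theta_b(s),\qquad\theta_b(s)\eqdf\int_0^s3r^2\mathbf 1_{I_b}(|r|)\dd r.
\]
Each $\theta_b$ is odd and $3b^2$-Lipschitz, and for $b\geq2$ it vanishes on $[-b/2,b/2]$. It follows that
\begin{equation}\label{eq:theta}
|\theta_b(s)-\theta_b(s')|^2\leq Cb^{-10}(1+s^{14}+s'^{14})|s-s'|^2.
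\end{equation}
Let $N_b(\alpha)=N_b(\alpha;U)\eqdf\|\sum_k\alpha_k\theta_b(\hat u_k)\|_2$, which is a seminorm in $\alpha$. The cross terms in $\E N_b(\alpha)^2$ vanish by Lemma \ref{lem:basic}(i). Using \eqref{eq:theta} with $s'=0$, we obtain for $|\alpha|\leq1$
\begin{equation}\label{eq:mean}
\E N_b(\alpha)^2=\sum_k\alpha_k^2\int\E\,\theta_b(\hat u_k(x))^2\dd m(x)\leq Cd/b^2.
\end{equation}
Let $\mathcal S_b$ be the set of vectors in the unit ball with at most $d/b^8$ non-zero coordinates. Let $\mathcal D_b$ be the set of vectors in the unit ball with $\alpha_k^2\leq b^8/d$ for all $k$. Separating large and small coordinates shows that the unit ball lies in $\mathcal S_b+\mathcal D_b$, so
\begin{equation}\label{eq:split}
N\leq\sum_b\Big(\sup_{\mathcal S_b}N_b+\sup_{\mathcal D_b}N_b\Big).
\end{equation}

\emph{Sparse vectors.} Let $n=\lfloor d/b^8\rfloor$. If $n=0$ then $\mathcal S_b=\{0\}$. Otherwise, by \S\ref{sec:nets}, the supremum over $\mathcal S_b$ is at most twice the maximum over a fixed subset with at most $\binom dn5^n\leq\exp(Cd/b^6)$ elements. Each $N_b(\alpha)$ is $3b^2$-Lipschitz in $U$. By Lemma \ref{lem:basic}(ii), \eqref{eq:mean} and a union bound,
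\begin{equation}\label{eq:sparse}
\E\sup_{\mathcal S_b}N_b\leq C\sqrt d/b+Cb^2\sqrt{d/b^6}\leq C\sqrt d/b.
\end{equation}

\emph{Spread vectors.} Let $\alpha\in\mathcal D_b$ and $U,U'\in\cK$. The triangle inequality, Cauchy--Schwarz in $k$, and \eqref{eq:theta} give
\begin{align*}
|N_b(\alpha;U)-N_b(\alpha;U')|^2&\leq\frac C{b^2}\int(1+R_U+R_{U'})\sum_k(\hat u_k-\hat u_k')^2\dd m\\
&\leq\frac C{b^2}\|I+T_{R_U}+T_{R_{U'}}\|_\op\|U-U'\|_\HS^2\leq\frac{C_\delta}{b^2}\|U-U'\|_\HS^2.
\end{align*}
By \eqref{eq:mean}, the event $\cK\cap\{N_b(\alpha)\leq C\sqrt d/b\}$ has probability at least $\frac14$. Lemma \ref{lem:twosets}(i) therefore yields
\[
\PP\big(\cK\cap\{N_b(\alpha)\geq C_\delta(\sqrt d+t)/b\}\big)\leq4e^{-t^2/64}.
\]
The set $\mathcal D_b$ is a symmetric convex body, so a union bound over $5^d$ points gives
\[
\E\Big[\mathbf 1_\cK\sup_{\mathcal D_b}N_b\Big]\leq C_\delta\sqrt d/b.
\]
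Inserting this and \eqref{eq:sparse} into \eqref{eq:split}, and summing over $b$, proves \eqref{eq:goal}.
\end{proof}

\begin{cor}\label{cor:column}
Let $0<\delta\leq\frac14$ and $\beta=\beta(\delta)$. Let $\cT\subseteq\R^d$ be closed, with $\PP(u_k\in\cT)\geq\frac12$, and put
\[
\cT^{[t]}\eqdf\cT+\{z:|z|^2+\|z\|_4^4\leq t^2\}.
\]
Then $\PP(U\in\Omega,\ u_k\notin\cT^{[t]})\leq4e^{-\beta t^2/8}$ for all $t\geq0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:twosets}(ii) to $\Omega\cap\{u_k\in\cT\}$, which has probability at least $\frac14$, and to $\Omega\cap\{u_k\notin\cT^{[t]}\}$.
\end{proof}

\section{Correcting the random basis}\label{sec:correction}

Put $\lambda_j\eqdf\sqrt{1+\log j}$. This section proves the following.

\begin{prop}\label{prop:basis}
Fix a frame in $\R^d$ with $m(X)=d$. For $j\geq1$ let $A_j=T_{f_j}$ with $\|f_j\|_2\leq1$. There are orthogonal vectors $h_1,\ldots,h_d$ of length $\sqrt d$ such that for all $j$ and $k$,
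\[
|\langle A_jh_k,h_k\rangle-\tr A_j|\leq C\lambda_j,\qquad\|h_k\|_4\leq Cd^{1/4}.
\]
\end{prop}

For bounded $d$ any orthogonal vectors of length $\sqrt d$ will do, so we assume throughout that $d$ exceeds a large absolute constant. A union bound over the basis costs $\sqrt{\log d}$, which is acceptable only when $j$ is at least a power of $d$. For smaller $j$ we separate the large and small eigenvalues of $A_j$. Set
\[
J=\lfloor d^{1/30}\rfloor,\qquad\eta=\frac1{128J^2},\qquad r=d^{1/5}.
\]
Let $F$ be the span of all eigenvectors of $A_1,\ldots,A_J$ whose eigenvalues exceed $\eta$ in absolute value. Let $P$ be the orthogonal projection onto $F$, and let $Q=I-P$. Since $\|A_j\|_\HS\leq1$,
\[
\dim F\leq J/\eta^2\leq r,\qquad\|A_jQ\|_\op\leq\eta\quad(j\leq J).
\]

We use the Gibbs measure with
\[
B_j=QA_jQ,\qquad a=3K+1,\qquad\delta=(10K)^{-2},\qquad\beta=\beta(\delta),
\]
and with the frame on two copies of $(X,m)$ whose vectors are $Pv_x$ on the first copy and $Qv_x$ on the second. Note that $a,\delta,\beta$ are absolute constants. The symbol $\|\cdot\|_4$ continues to refer to the original frame, so that in Corollary \ref{cor:column} we now have
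\[
\cT^{[t]}=\cT+\{z:|z|^2+\|Pz\|_4^4+\|Qz\|_4^4\leq t^2\}.
\]
We choose the components in $F^\perp$ and in $F$ separately, and then join them by a rotation.

\subsection{The components orthogonal to $F$}

\begin{lem}\label{lem:large}
There is $U\in\cM$ such that the vectors $y_k\eqdf Qu_k$ satisfy, for all $j$ and $k$:
\begin{enumerate}
\item[(a)] $|\langle A_jy_k,y_k\rangle-\tr(QA_j)|\leq C\lambda_j$;
\item[(b)] $y_k=y'+y''$ for some $y',y''$, depending on $j$ and $k$, with $|A_jy'|\leq3$, $|y''|\leq C\lambda_j$ and $\|y''\|_4^2\leq C\lambda_j$; in particular $|A_jy_k|\leq C\lambda_j$;
\item[(c)] $|Pu_k|\leq C\sqrt r$ and $\|y_k\|_4\leq Cd^{1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $U$ from $\PP$. Since $\PP(\Omega)\geq\frac34$, it suffices to show that the probability that $U\in\Omega$ and some condition fails tends to zero as $d\to\infty$.

For $j>J$, let
\[
\cT_j=\{u:|\langle A_jQu,Qu\rangle-\tr(QA_j)|\leq3K,\ |A_jQu|\leq3\}.
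\]
By Lemma \ref{lem:basic} and Chebyshev's inequality, $\PP(u_k\in\cT_j)\geq\frac79$. Take $t_j=\sqrt{800/\beta}\,\lambda_j$. If $u_k\in\cT_j^{[t_j]}$, then applying $Q$ to the resulting decomposition of $u_k$ gives (b), and \eqref{eq:perturb} gives (a). By Corollary \ref{cor:column}, the total failure probability is at most $4d\sum_{j>J}j^{-100}=o(1)$.

For $j\leq J$, Chebyshev's inequality gives $\PP(|Y_{jk}|\leq a-1)\geq\frac89$. So $\PP(|Y_{jk}|\geq a+1)\leq2e^{-J}$ by Lemma \ref{lem:twosets}(iii), which deals with (a). The function $|A_jQu_k|$ is $\eta$-Lipschitz with mean at most one. It exceeds $3$ with probability at most $Ce^{-c/\eta^2}$, and otherwise (b) holds with $y''=0$. Summed over the $Jd$ pairs $(j,k)$, these probabilities are $o(1)$.

Finally, $|Pu_k|$ and $\|Qu_k\|_4$ are $1$-Lipschitz with means at most $\sqrt r$ and $Cd^{1/4}$. So (c) fails with probability at most $Cd(e^{-cr}+e^{-c\sqrt d})=o(1)$.
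\end{proof}

We fix this $U$ and these $y_k$ for the rest of the section.

\subsection{The components in $F$}

For $L\geq1$, let $\cW_k(L)$ be the compact set of $w\in F$ such that $|w|\leq L\sqrt r$ and
\[
|\langle A_jw,w\rangle-\tr(PA_j)|+|\langle A_jw,y_k\rangle|+|A_jw|\leq L\lambda_j\qquad\text{for all }j.
\]
Because $\|A_j\|_\op\leq1$ and $|A_jy_k|\leq C\lambda_j$, these sets are stable under bounded perturbations:
\begin{equation}\label{eq:stable}
w\in\cW_k(L),\quad z\in F,\quad|z|\leq s\qquad\Longrightarrow\qquad w+z\in\cW_k\big(CL(1+s)^2\big).
\end{equation}

\begin{lem}\label{lem:small}
There are vectors $w_k\in\cW_k(C)$, $1\leq k\leq d$, with $\sum_kw_kw_k^T=dP$.
\end{lem}

\begin{proof}
We may assume that $F\neq0$. Fix $k$. Let $u$ be the first column of a new sample from $\PP$, and put $w=Pu$.

\emph{Step 1: $\PP(w\in\cW_k(L_1))\geq1-3\delta$ for an absolute constant $L_1$.} Let $\cT_j$ now be the set of $u\in\R^d$ with
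\[
|\langle A_jPu,Pu\rangle-\tr(PA_j)|\leq3K,\qquad|A_jPu|\leq3,\qquad|\langle A_jPu,y_k\rangle|\leq3|A_jy_k|.
\]
It has probability at least $\frac23$ by Chebyshev's inequality. Take $t_j=C\lambda_j$, with $C$ so large that $\sum_j4e^{-\beta t_j^2/8}\leq\delta$. By Proposition \ref{prop:Omega}, Corollary \ref{cor:column} and Markov's inequality, with probability at least $1-3\delta$ we have $|w|^2\leq r/\delta$ and $u\in\cT_j^{[t_j]}$ for all $j$. In that case, for each $j$ we can write $w=w'+w''$ with $w'\in P\cT_j$ and $|w''|,\|w''\|_4^2\leq t_j$. The first and third terms in the definition of $\cW_k$ are then at most $C\lambda_j$ by \eqref{eq:perturb}. For the second, Lemma \ref{lem:large}(b) and \eqref{eq:holder} give
\[
|\langle A_jw,y_k\rangle|\leq3|A_jy_k|+|w''|\,|A_jy'|+\|w''\|_4\|y''\|_4\leq C\lambda_j.
\]

\emph{Step 2: $P$ lies in the convex hull of $\{zz^T:z\in\cW_k(L_2)\}$ for an absolute constant $L_2$.} Using \eqref{eq:stable}, choose $L_2$ so that $\cW_k(L_2)$ contains every point of $F$ within distance $\delta^{-1/2}$ of $\cW_k(L_1)$. If the claim fails, separation gives a symmetric operator $\Lambda$ on $F$ with $\|\Lambda\|_\HS=1$ and
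\begin{equation}\label{eq:separate}
\langle\Lambda z,z\rangle<\tr\Lambda\qquad\text{for all }z\in\cW_k(L_2).
\end{equation}
Put $\Lambda'=\Lambda+\frac34\Lambda^2$, so that $\tr\Lambda'=\tr\Lambda+\frac34$ and $\|\Lambda'\|_\HS\leq2$. The random variable $Y=\langle\Lambda'w,w\rangle-\tr\Lambda'$ has mean zero, and $\E Y^2\leq4K^2$. The event
\[
\cE=\{w\in\cW_k(L_1),\ |\Lambda w|\leq\delta^{-1/2}\}
\]
has probability at least $1-4\delta$. Since $\E[Y\mathbf 1_\cE]=-\E[Y\mathbf 1_{\cE^c}]$, Cauchy--Schwarz gives
\[
|\E[Y\mid\cE]|\leq\frac{2K\sqrt{4\delta}}{1-4\delta}<\frac34.
\]
So some outcome in $\cE$ has $\langle\Lambda'w,w\rangle>\tr\Lambda$. For this outcome $z=w+\frac12\Lambda w$ lies in $\cW_k(L_2)$, and since $\|\Lambda\|_\op\leq1$,
\[
\langle\Lambda z,z\rangle=\big\langle(\Lambda+\Lambda^2+\tfrac14\Lambda^3)w,w\big\rangle\geq\langle\Lambda'w,w\rangle>\tr\Lambda.
\]
This contradicts \eqref{eq:separate}.

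\emph{Step 3.} By Step 2 there are independent random vectors $z_k\in\cW_k(L_2)$ with $\E z_kz_k^T=P$. The operator $\Sigma=\frac1d\sum_kz_kz_k^T$ on $F$ satisfies
\[
\E\|\Sigma-P\|_\HS^2\leq d^{-2}\sum_k\E|z_k|^4\leq Cr^2/d.
\]
Fix an outcome with $\|\Sigma-P\|_\HS\leq Cr/\sqrt d$ and put $w_k=\Sigma^{-1/2}z_k$. Then $\sum_kw_kw_k^T=dP$ and $|w_k-z_k|\leq Cr^{3/2}d^{-1/2}\leq1$. The lemma follows from \eqref{eq:stable}.
\end{proof}

\subsection{Joining the components}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
For any signs $\varepsilon_k$, Lemmas \ref{lem:large} and \ref{lem:small} show that the vectors $h_k^0\eqdf\varepsilon_kw_k+y_k$ satisfy
\begin{equation}\label{eq:h0}
|\langle A_jh_k^0,h_k^0\rangle-\tr A_j|\leq C\lambda_j,\qquad\|h_k^0\|_4\leq Cd^{1/4}.
\end{equation}
They need not be orthogonal. We show that for suitable signs they can be made orthogonal at negligible cost.

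Define
\[
\Theta\eqdf\frac1d\sum_k\varepsilon_kw_ku_k^T.
\]
Then $\Theta u_k=\varepsilon_kw_k$ and $\Theta\Theta^T=P$, so $\Theta^T$ is an isometry on $F$. Choose the signs independently and uniformly. Since $\sum_k\langle u_k,z\rangle^2=d|z|^2$ and $|w_k|\leq C\sqrt r$, inequality \eqref{eq:kahane} gives, for each fixed $z\in\R^d$,
\[
\PP\big(|\Theta z|>t\sqrt{r/d}\,|z|\big)\leq Ce^{-ct^2}.
\]
In particular $\E\|\Theta P\|_\HS^2\leq Cr^2/d=o(1)$ and $\E\int|\Theta Qv_x|^4\dd m\leq Cr^2/d$. By Markov's inequality and a union bound over $j$ and $k$, we can fix signs such that
\begin{gather}
\|\Theta P\|_\op\leq\frac12,\qquad\int|\Theta Qv_x|^4\dd m(x)\leq\frac{Cr^2}d,\label{eq:signs1}\\
|\Theta z|\leq C\lambda_j\sqrt{\frac{r\log d}d}\,|z|\qquad\text{for all }j,k\text{ and }z\in\{QA_jw_k,\,QA_jy_k\}.\label{eq:signs2}
\end{gather}

Let $F'=F+\Theta^TF$. Choose an orthogonal map $O$ of $\R^d$ that is the identity on $F'^\perp$ and satisfies $O\Theta^Tw=w$ for $w\in F$. Put $h_k\eqdf Ou_k$. These vectors are orthogonal and have length $\sqrt d$. For $w\in F$ we have $\langle h_k,w\rangle=\langle u_k,\Theta^Tw\rangle=\langle\varepsilon_kw_k,w\rangle$, so $Ph_k=\varepsilon_kw_k$. Hence
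\[
e_k\eqdf h_k-h_k^0=Q(h_k-u_k).
\]

For $w,w'\in F$, the first bound in \eqref{eq:signs1} gives
\begin{equation}\label{eq:angle}
|w+\Theta^Tw'|^2\geq\tfrac12(|w|^2+|w'|^2).
\end{equation}
Also $\langle u_k,w+\Theta^Tw'\rangle=\langle Pu_k,w\rangle+\varepsilon_k\langle w_k,w'\rangle$. So the projection of $u_k$ onto $F'$ has length at most $C\sqrt r$. It follows that $h_k-u_k$, which lies in $F'$, has length at most $C\sqrt r$. By \eqref{eq:angle},
\[
e_k=Q\Theta^Tw_k'\qquad\text{for some }w_k'\in F\text{ with }|w_k'|\leq C\sqrt r.
\]
The second bound in \eqref{eq:signs1} now gives $\|e_k\|_4^4\leq Cr^4/d\leq1$, and so $|\langle A_je_k,e_k\rangle|\leq1$ by \eqref{eq:holder}. Moreover $|A_jw_k|+|A_jy_k|\leq|w_k|+\|y_k\|_4\leq Cd^{1/4}$, so \eqref{eq:signs2} gives
\[
|\langle A_jh_k^0,e_k\rangle|\leq|w_k'|\,|\Theta QA_jh_k^0|\leq C\lambda_j\,rd^{-1/4}\sqrt{\log d}\leq C\lambda_j.
\]
Thus both bounds in \eqref{eq:h0} remain true, with larger constants, for $h_k=h_k^0+e_k$.
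\end{proof}

\section{Cayley graphs with a large error term}\label{sec:examples}

\subsection{A local obstruction}

Let $\mathbb K$ be $\R$ or $\CC$, let $Z$ be a finite set, and let $W\subseteq\mathbb K^Z$ be a non-zero subspace containing no non-zero function of constant modulus. Write $\osc$ for the maximum minus the minimum of a real function on $Z$. By compactness there is $\gamma\in(0,1]$ with
\begin{equation}\label{eq:gamma}
\osc_{z\in Z}|w(z)|^2\geq\gamma\sum_{z\in Z}|w(z)|^2\qquad(w\in W).
\end{equation}

\begin{lem}\label{lem:obstruction}
Suppose that $G$ is partitioned into sets $A_{i,z}$ of equal size, where $1\leq i\leq n$ and $z\in Z$. Let $E_0$ be the space of functions $\sum_{i,z}w_i(z)\mathbf 1_{A_{i,z}}$ with $w_1,\ldots,w_n\in W$. Suppose that $E_0$ is a full eigenspace of $\Cay(G,S_0)$ over $\mathbb K$, whose eigenvalue $\lambda$ is at distance at least $32/\gamma$ from all other eigenvalues. Let $\tau\notin S_0$ be an involution. Then for each $1\leq k\leq n$, every $\mathbb K$-valued eigenbasis of $\Cay(G,S_0\cup\{\tau\})$ contains a $\varphi$ with
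\[
\sum_{i=1}^k\osc_{z\in Z}\mu_\varphi[A_{i,z}]\geq\frac{\gamma k}{2n}.
\]
\end{lem}

\begin{proof}
Adding $\tau$ changes the adjacency operator by an operator of norm one. So the set $\cB'$ of basis elements with eigenvalue in $[\lambda-1,\lambda+1]$ is non-empty, and $\|(\cA_{S_0}-\lambda)\varphi\|_{\ell^2}\leq2$ for $\varphi\in\cB'$. If $\varphi^0$ is the projection of $\varphi$ onto $E_0$, it follows that $\|\varphi-\varphi^0\|_{\ell^2}\leq\gamma/16$.

Let $\E'$ denote the average over $\varphi\in\cB'$. The projections onto $E_0$ and onto the span of $\cB'$ commute with left translations. Hence $\E'|\varphi^0(g)|^2$ and $\E'|\varphi(g)\pm\varphi^0(g)|^2$ do not depend on $g$. Using Cauchy--Schwarz for the second estimate, we get
\[
\E'|\varphi^0(g)|^2\geq\frac3{4|G|},\qquad\E'\big||\varphi(g)|^2-|\varphi^0(g)|^2\big|\leq\frac\gamma{8|G|}\qquad(g\in G).
\]
Let $A_i=\bigcup_zA_{i,z}$, a set of size $|G|/n$. By \eqref{eq:gamma},
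\[
\osc_{z\in Z}\mu_\varphi[A_{i,z}]\geq\gamma\sum_{g\in A_i}|\varphi^0(g)|^2-\sum_{g\in A_i}\big||\varphi(g)|^2-|\varphi^0(g)|^2\big|.
\]
The average of the right hand side is at least $\gamma/(2n)$. Summing over $i\leq k$ proves the lemma.
\end{proof}

\subsection{The groups $\PSL$}\label{sec:psl}

Take $\mathbb K=\R$ and $|Z|=3$, and let $W$ consist of the functions with sum zero. Three non-zero real numbers of equal modulus cannot sum to zero, so \eqref{eq:gamma} holds for some absolute $\gamma$.

Let $p\equiv1\pmod3$ and $G=\PSL$. The character table of $G$ gives $(p-1)/2\leq\D(G)\leq p$. The upper triangular subgroup $B$ is maximal and has index $n=p+1$. It maps onto a cyclic group of order $(p-1)/2$, so it has a normal subgroup $B_0$ of index three. Let $A_{i,z}$, $z\in Z$, be the three left cosets of $B_0$ inside the $i$th left coset of $B$, and put $S_0=B\setminus B_0$.

Then $\Cay(G,S_0)$ is a disjoint union of $n$ complete tripartite graphs. Its eigenvalues are $2|B_0|$, $0$ and $-|B_0|$, and the eigenspace of $-|B_0|$ is $E_0$. Let $\tau$ be the class of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, an involution outside $B$. Since $S_0$ generates $B$, the graph $\Cay(G,S_0\cup\{\tau\})$ is connected. Lemma \ref{lem:obstruction} applies to it when $p$ is large.

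\subsection{Expanders of bounded degree}\label{sec:wreath}

Take $\mathbb K=\CC$. Let $Z\subset\R^3$ be the vertex set of the icosahedron, consisting of the cyclic shifts of $(0,\pm1,\pm\phi)$, where $\phi$ is the golden ratio. Let $W$ consist of the restrictions to $Z$ of the linear maps $w:\R^3\to\CC$. If $|w|$ is constant on $Z$, then for some $s\geq0$ the real quadratic form $|w(z)|^2-s|z|^2$ vanishes on $Z$. Changing signs shows that its off-diagonal coefficients vanish. Its diagonal coefficients satisfy $q_i+\phi^2q_{i+1}=0$ cyclically, so they vanish too. The form $|w(z)|^2$ has rank at most two, so $s=0$ and $w=0$. Thus \eqref{eq:gamma} holds for some absolute $\gamma$.

The icosahedral graph has eigenvalues $5,\sqrt5,-1,-\sqrt5$, and $W$ is the eigenspace of $\sqrt5$. Let $H\cong\Alt(5)$ be its rotation group. Fix $z_0\in Z$, with stabilizer $H_0$, and put
\[
S_H=\{h\in H:hz_0\text{ is adjacent to }z_0\}.
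\]
This set is symmetric, is a union of double cosets of $H_0$, and has $25$ elements, so it generates $H$. On right $H_0$-invariant functions, $\cA_{S_H}$ is five times the icosahedral adjacency operator. On their orthogonal complement it is zero.

Let $G=H\wr\Alt(n)=H^n\rtimes\Alt(n)$ with $n$ large. We claim that $\D(G)=n-1$. The non-trivial irreducible representations that are trivial on $H^n$ have least dimension $\D(\Alt(n))=n-1$. The restriction to $H^n$ of any other one contains a non-trivial irreducible $\pi_1\otimes\cdots\otimes\pi_n$, together with its $\Alt(n)$-orbit. Either this orbit has at least $n$ elements, or all the $\pi_i$ are equivalent and the dimension is at least $3^n$. This proves the claim.

The group $G$ acts transitively on $\{1,\ldots,n\}\times Z$. Put $A_{i,z}=\{g:g(1,z_0)=(i,z)\}$. The stabilizer of the block $\{1\}\times Z$ is $H\times L$, where $L=H\wr\Alt(n-1)$. Say that a symmetric subset $\Sigma$ of a group has \emph{gap} $\kappa$ if
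\[
\frac12\sum_{s\in\Sigma}|s\xi-\xi|^2\geq\kappa|\xi|^2
\]
for every vector $\xi$ in every unitary representation without non-zero invariant vectors. Equivalently, $\sum_{s\in\Sigma}s$ has all its eigenvalues at most $|\Sigma|-\kappa$ in such representations.

\begin{lem}\label{lem:gap}
For each $\kappa>0$ and all large $n$, there is a symmetric subset of $L\setminus\{1\}$ with gap $\kappa$ whose size is bounded in terms of $\kappa$ alone.
\end{lem}

\begin{proof}
By Kassabov's theorem \cite{Ka07}, $\Alt(n-1)$ has a symmetric subset of size at most $C$ with gap $c$. For $h\in H$ and a set $I$ of coordinates, let $h^I\in H^{n-1}$ equal $h$ on $I$ and the identity elsewhere. Let $\Sigma\subseteq L\setminus\{1\}$ consist of Kassabov's set together with the elements $h^I$, where $h$ is any involution and $I$ is either a fixed singleton or a fixed set of size $\lfloor(n-1)/2\rfloor$.

Every set of coordinates of even size is the symmetric difference of two sets of size $\lfloor(n-1)/2\rfloor$. So for an involution $h$ and any $I$, the element $h^I$ is a product of at most three $\Alt(n-1)$-conjugates of elements of $\Sigma$. The involutions generate $H$, and each element of $H^{n-1}$ is a product of at most $60$ elements of the form $h^I$. Hence every element of $L$ is a product of boundedly many elements of $\Sigma\cup\Alt(n-1)$.

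Suppose that each element of $\Sigma$ moves $\xi$ by at most $\epsilon$. Then $\xi$ is within $C\epsilon$ of an $\Alt(n-1)$-invariant vector. So every element of $\Alt(n-1)$, and hence of $L$, moves $\xi$ by at most $C\epsilon$. If there are no non-zero $L$-invariant vectors, averaging over $L$ gives $|\xi|\leq C\epsilon$. Thus $\Sigma$ has gap $c_1$ for some absolute $c_1>0$.

The group $L$ has trivial centre and $\D(L)=n-2$, so each non-identity conjugacy class has at least $n-2$ elements. For large $n$, it follows that $\lceil\kappa/c_1\rceil$ independent random conjugates of $\Sigma$ are pairwise disjoint with positive probability. Their union then has gap $\kappa$.
\end{proof}

Let $\ell=\lceil3/\gamma\rceil$. Choose a set $R\subset L$ of $\ell$ involutions, and a set $R'\subset L$ with gap $25\ell$ as in Lemma \ref{lem:gap}. Put
\[
S_0=(S_H\times R)\cup(\{1\}\times R')\subset H\times L,\qquad\text{so that}\qquad\cA_{S_0}=\cA_{S_H}\cA_R+\cA_{R'}.
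\]
This operator preserves the space of right $L$-invariant functions on $G$, where it equals $\ell\cA_{S_H}+|R'|$. On the orthogonal complement its eigenvalues are at most $25\ell+|R'|-25\ell=|R'|$. Therefore $|R'|+5\sqrt5\,\ell$ is an eigenvalue with eigenspace exactly $E_0$, at distance at least $11\ell\geq32/\gamma$ from the others.

Let $\tau=(1\,2)(3\,4)\in\Alt(n)$ and $S=S_0\cup\{\tau\}$. Then $|S|\leq C$, and Lemma \ref{lem:obstruction} applies to $\Cay(G,S)$. Since $\Alt(n)$ is doubly transitive,
\[
G=(H\times L)\cup(H\times L)\tau(H\times L).
\]
So every element of $G$ is a product of boundedly many elements of $S\cup L$. As $R'\subset S$, the averaging argument in the proof of Lemma \ref{lem:gap} shows that $S$ has gap $c$ in $G$. These graphs are therefore connected and form a family of expanders.

\section{Proof of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:subspace}]
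We use the frame attached to $E$ in \S\ref{sec:deterministic}. A test function with $\|f\|_2=0$ has zero error, so we may normalize all test functions to have $\|f\|_2=1$.

For (a), take the vectors $h_k$ of Proposition \ref{prop:basis}. By \eqref{eq:holder} we have $|\langle A_jh_k,h_k\rangle|\leq\|h_k\|_4^2\leq C\sqrt d$ and $|\tr A_j|\leq\sqrt d$. Hence
\[
|\langle A_jh_k,h_k\rangle-\tr A_j|\leq C\min\big\{\sqrt d,\sqrt{\log(j+1)}\big\}.
\]
By \eqref{eq:dictionary}, the basis $\varphi_k=h_k/\sqrt d$ is as required.

For (b), if $d\leq3$ then $|\langle T_fu,u\rangle-\tr T_f|\leq5$ whenever $|u|=\sqrt d$, and any basis works once $C$ is large. For $d\geq4$, take the Gibbs measure with $J=0$ and $\beta=\beta(\frac14)$, condition on $\Omega$, and put $\varphi_k=u_k/\sqrt d$. For $A=T_f$, apply Corollary \ref{cor:column} to
\[
\cT=\{u:|\langle Au,u\rangle-\tr A|\leq3K,\ |Au|\leq3\},
\]
which has probability at least $\frac79$. Together with \eqref{eq:perturb}, this gives
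\[
\PP\big(|\langle Au_k,u_k\rangle-\tr A|>3K+7s\ \big|\ \Omega\big)\leq6e^{-\beta s^2/8}\qquad(s\geq0).
\]
The conditional probability of exceeding $t\sqrt d$ is therefore at most $Ce^{-ct^2d}$, and \eqref{eq:dictionary} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:random}]
Decompose the space of real functions on $G$ as in \S\ref{sec:cayley}. The constant eigenfunction has zero error. Every other summand $E$ has $\mu_E$ uniform and $\dim E\geq\D(G)$. Applying Theorem \ref{thm:subspace}(a) in each of them proves Theorem \ref{thm:main}.

If we apply Theorem \ref{thm:subspace}(b) instead, then \eqref{eq:que} fails with probability at most
\[
CM\sum_E(\dim E)e^{-ct^2\dim E}\leq CM\sum_{\pi\in\hat G-\mathrm{triv}}(\dim\pi)^2e^{-ct^2\dim\pi}.
\]
Here we split the complexification of each $E$ into irreducible representations, and used that $\pi$ occurs $\dim\pi$ times in total. This proves Theorem \ref{thm:random}.
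\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take the graphs of \S\ref{sec:psl} and \S\ref{sec:wreath}. In both cases $|Z|\leq12$ and $n\leq C\D(G)$. Let
\[
k=\min\big\{n,\lfloor\log M/\log|Z|\rfloor\big\}\geq1,
\]
and consider the $|Z|^k\leq M$ sets $A_{1,z_1}\cup\cdots\cup A_{k,z_k}$ with $z_1,\ldots,z_k\in Z$. They all have density
\[
\alpha=\frac k{n|Z|}\geq c\min\Big\{1,\frac{\log M}{\D(G)}\Big\}.
\]
Given an eigenbasis, let $\varphi$ be the element provided by Lemma \ref{lem:obstruction}. Choosing each $z_i$ to maximize $\mu_\varphi[A_{i,z_i}]$, and then to minimize it, gives two sets whose masses differ by at least $\gamma k/(2n)$. One of these masses differs from $\alpha$ by at least $\gamma k/(4n)\geq\gamma\alpha/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:optimal}]
The upper bound follows from Theorem \ref{thm:main}. By the prime number theorem in arithmetic progressions, there is a prime $p\equiv1\pmod3$ with $2D+1\leq p\leq CD$ that is large enough for \S\ref{sec:psl}. Then $G=\PSL$ has $D\leq\D(G)\leq CD$.

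If $M\geq12$, the indicator functions from Theorem \ref{thm:lower} have $\|f\|_{\ell^2}/\sqrt{|G|}=\sqrt\alpha$. So $t(M,D)\geq c\sqrt\alpha$, as required.

If $2\leq M<12$, fix $z_0\in Z$ and use the two functions $f=\mathbf 1_{A_{1,z}}-\mathbf 1_{A_{1,z_0}}$ with $z\neq z_0$. They have mean zero and $\|f\|_{\ell^2}/\sqrt{|G|}=\sqrt{2/(3n)}$. By Lemma \ref{lem:obstruction} with $k=1$, every real eigenbasis contains a $\varphi$ with $|\mu_\varphi[f]|\geq\gamma/(4n)$ for one of them. Hence $t(M,D)\geq c/\sqrt n\geq c/\sqrt D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
We use the convex hull form of Talagrand's majorizing measure theorem \cite[\S2.1]{Ta05}. It provides functions $f_1,f_2,\ldots$ with
\[
\frac{\|f_j\|_{\ell^2}}{\sqrt{|G|}}\leq\frac{Cw(\cF)}{\sqrt{\log(j+1)}}
\]
such that $\cF$ lies in the closed convex hull of $\{0,f_1,f_2,\ldots\}$. Apply Theorem \ref{thm:main} to this sequence. The error for each $f_j$ is at most $Cw(\cF)/\sqrt{\D(G)}$. For fixed $\varphi$ the error is a seminorm in $f$, so the same bound holds on all of $\cF$. For a set system of VC dimension $v$, Dudley's entropy bounds give $w(\cF)\leq C\sqrt v$; see \cite[Ch.~8]{Ve18}.
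\end{proof}

{\footnotesize
\begin{thebibliography}{NSSZ23}

\bibitem[Ad15]{Ad15} R. Adamczak, \emph{A note on the Hanson--Wright inequality for random vectors with dependencies}, Electron. Commun. Probab. \textbf{20} (2015), no.~72.

\bibitem[AL15]{AL15} N. Anantharaman and E. Le Masson, \emph{Quantum ergodicity on large regular graphs}, Duke Math. J. \textbf{164} (2015), 723--765.

\bibitem[BHY19]{BHY19} R. Bauerschmidt, J. Huang, and H.-T. Yau, \emph{Local Kesten--McKay law for random regular graphs}, Comm. Math. Phys. \textbf{369} (2019), 523--636.

\bibitem[BL00]{BoLe00} S. G. Bobkov and M. Ledoux, \emph{From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities}, Geom. Funct. Anal. \textbf{10} (2000), 1028--1052.

\bibitem[BL26]{BuLe26} N. Burq and C. Letrouit, \emph{Delocalized eigenvectors of transitive graphs and beyond}, J. Spectr. Theory \textbf{16} (2026), 145--181; arXiv:2407.12384.

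\bibitem[CMS06]{CMS06} D. Cordero-Erausquin, R. J. McCann, and M. Schmuckenschl\"ager, \emph{Pr\'ekopa--Leindler type inequalities on Riemannian manifolds, Jacobi fields, and optimal transport}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{15} (2006), 613--635.

\bibitem[Go08]{Go08} W. T. Gowers, \emph{Quasirandom groups}, Combin. Probab. Comput. \textbf{17} (2008), 363--387.

\bibitem[Ha17]{Ha17} X. Han, \emph{Small scale equidistribution of random eigenbases}, Comm. Math. Phys. \textbf{349} (2017), 425--440.

\bibitem[HLP26]{HLP26} J. M. Harrison, Z. Lei, and C. Pruss, \emph{Do circulant graphs exhibit quantum unique ergodicity?}, arXiv:2612.16967.

\bibitem[Ka07]{Ka07} M. Kassabov, \emph{Symmetric groups and expander graphs}, Invent. Math. \textbf{170} (2007), 327--354.

\bibitem[LT91]{LT91} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.

\bibitem[MTZ23]{MTZ} M. Magee, J. Thomas, and Y. Zhao, \emph{Quantum unique ergodicity for Cayley graphs of quasirandom groups}, Comm. Math. Phys. \textbf{402} (2023), 3021--3044; arXiv:2204.10642.

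\bibitem[Ma91]{Ma91} B. Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), 188--197.

\bibitem[Me19]{Me19} E. S. Meckes, \emph{The random matrix theory of the classical compact groups}, Cambridge University Press, 2019.

\bibitem[NSSZ23]{NSSZ23} A. Naor, A. Sah, M. Sawhney, and Y. Zhao, \emph{Cayley graphs that have a quantum ergodic eigenbasis}, Israel J. Math. \textbf{256} (2023), 599--617.

\bibitem[RS94]{RS94} Z. Rudnick and P. Sarnak, \emph{The behaviour of eigenstates of arithmetic hyperbolic manifolds}, Comm. Math. Phys. \textbf{161} (1994), 195--213.

\bibitem[SSZ22]{SSZ22} A. Sah, M. Sawhney, and Y. Zhao, \emph{Cayley graphs without a bounded eigenbasis}, Int. Math. Res. Not. (2022), no.~8, 6157--6185.

\bibitem[Ta05]{Ta05} M. Talagrand, \emph{The generic chaining}, Springer, 2005.

\bibitem[Va97]{Va97} J. M. VanderKam, \emph{$L^\infty$ norms and quantum ergodicity on the sphere}, Int. Math. Res. Not. (1997), no.~7, 329--347.

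\bibitem[Ve18]{Ve18} R. Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem[Za23]{Za23} D. Zakharov, \emph{Spherical sets avoiding orthonormal bases}, arXiv:2310.06821.

\bibitem[Ze92]{Ze92} S. Zelditch, \emph{Quantum ergodicity on the sphere}, Comm. Math. Phys. \textbf{146} (1992), 61--71.

\end{thebibliography}
}
\end{document}
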